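\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[SRB measures by a covering argument]{SRB measures for attractors with one-dimensional center subbundles: a covering argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a partially hyperbolic attractor whose center is a dominated sum of line bundles. Burguet proved that almost every nearby point either is generic for an ergodic hyperbolic SRB measure or has some empirical measure with a non-hyperbolic SRB component. He also proved that the ergodic SRB measures are finite in number when all of them are hyperbolic. We give a short proof of both results, with ``every empirical measure'' in place of ``some''. No entropy is estimated. Apart from classical Pesin theory and bounded distortion, the proof consists of two applications of Vitali's covering argument.
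\end{abstract}

\maketitle

Let $f$ be a $\mathcal C^{1+}$ diffeomorphism, meaning one with H\"older derivative, of a closed Riemannian manifold $M$. The statistics of the orbit of $x$ are recorded by the set $pw(x)$ of its \emph{empirical measures}, the weak-$*$ accumulation points of $\mu_x^n=\frac1n\sum_{0\le j<n}\delta_{f^jx}$. The \emph{basin} of a measure $\mu$ is $\mathcal B(\mu)=\{x:\ pw(x)=\{\mu\}\}$. One hopes to describe $pw(x)$, for Lebesgue typical $x$, in terms of \emph{SRB measures}. These are the invariant probabilities that have a positive Lyapunov exponent almost everywhere and absolutely continuous conditional measures on unstable manifolds. The last condition is equivalent to Pesin's entropy formula \cite{LS,LY,Br}.

Almost all ergodic components of an SRB measure are SRB. If an ergodic SRB measure is \emph{hyperbolic}, that is, has no zero exponent, then its basin has positive volume \cite{Le,LY,PS}. So there are at most countably many ergodic hyperbolic SRB measures, and every hyperbolic SRB measure is a countable convex combination of them. We call an SRB measure $\nu$ an \emph{SRB component} of $\mu$ if $c\nu\le\mu$ for some $c>0$.

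Let $U$ be an open set with $f(\overline U)\subset U$, and let $\Lambda=\bigcap_{n\ge0}f^nU$. For invariant bundles $G,F$ over $\Lambda$, the notation $G\oplus_\succ F$ means that $\|Df^n|_{F(x)}\|\,\|Df^{-n}|_{G(f^nx)}\|$ tends to zero exponentially, uniformly in $x\in\Lambda$. We assume that
$$T_\Lambda M=E^u\oplus_\succ E_1\oplus_\succ\cdots\oplus_\succ E_k\oplus_\succ E^s,$$
where $E^u\neq 0$ is uniformly expanded, $E^s$ is uniformly contracted, and each center bundle $E_i$ has dimension one.

SRB measures on such attractors were first obtained as zero-noise limits, by Cowieson and Young \cite{CY} for $k=1$ and by Cao, Mi and Yang \cite{CMY} for all $k$. Typical orbits were described in \cite{CYZ,HYY} for $k=1$, and by Burguet \cite{Bu} in general. We give a new proof of the two main theorems of \cite{Bu}.

\begin{theorem}\label{thm:main}
Lebesgue almost every $x\in U$ satisfies one of the following:
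\begin{itemize}
\item $x$ belongs to the basin of an ergodic hyperbolic SRB measure;
\item every $\mu\in pw(x)$ has a non-hyperbolic SRB component $\nu$. More precisely, the exponent along some $E_i$ vanishes $\nu$-almost everywhere.
\end{itemize}
\end{theorem}

In \cite{Bu} the second alternative is obtained for some $\mu\in pw(x)$. Whether it holds for all of them is asked in Section 3 of that paper.

\begin{theorem}\label{thm:finite}
If all ergodic SRB measures on $\Lambda$ are hyperbolic, then they are finite in number, and Lebesgue almost every point of $U$ belongs to the basin of one of them.
\end{theorem}

Finiteness was proved earlier by Mi and Cao \cite{MC} when all Gibbs $u$-states are hyperbolic. Recently Cao and Mi \cite{CM} extended the hyperbolic part of Burguet's argument to centers of higher dimension; see Remark \ref{rem:CM}.

Both \cite{Bu} and \cite{CM} construct SRB measures by the variational method of \cite{BY}: one averages over selected sets of times and bounds the entropy of the limit from below. In \cite{Bu} this is done four times, in a hyperbolic and a non-hyperbolic case for each theorem. It uses three kinds of hyperbolic times, an entropy estimate for point-dependent sets of times, the Gibbs estimate and the density theorem of \cite{BY}, and the upper semicontinuity of entropy.

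We use one kind of hyperbolic time and none of the other tools, and we construct no measure. Suppose that an empirical measure charges a compact set $K$ which is negligible in unstable manifolds. The orbit then comes close to $K$ at a positive proportion of its hyperbolic times. At each such time, a small neighborhood of $K$ fills a tiny part of the disc surrounding the orbit, so this behavior has exponentially small probability. Thus suitable restrictions of the empirical measure are already SRB. We run the argument for all observable measures in the sense of \cite{CE}. These form a compact set, so finiteness needs no separate proof. Bounded distortion is essential here, and we do not treat the $\mathcal C^1$ variant also mentioned in \cite{Bu}.

The first two sections contain one elementary lemma each. In Section \ref{sec:dom} we reduce both theorems to Propositions \ref{prop:srb} and \ref{prop:basin} and set up the geometry. The last two sections prove these propositions.

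\tableofcontents

\section{Empirical and observable measures}

For $x\in U$, the set $pw(x)$ is nonempty and compact, and it consists of invariant measures on $\Lambda$. It is also connected, because the distance between $\mu_x^n$ and $\mu_x^{n+1}$ tends to zero. For an open set $\mathcal V$ of probability measures on $M$, put
$$\mathcal A(\mathcal V)=\{x\in U:\ pw(x)\cap\mathcal V\ne\emptyset\}.$$
This is a forward invariant Borel set, and each of its points satisfies $\mu_x^n\in\mathcal V$ for infinitely many $n$. Following Catsigeras and Enrich \cite{CE}, we call $\mu$ \emph{observable} if $\Leb\mathcal A(\mathcal V)>0$ for every open $\mathcal V\ni\mu$. Let $\mathcal O$ be the set of observable measures. The first assertion below is due to them.

\begin{lem}\label{lem:obs}
The set $\mathcal O$ is a compact set of invariant measures on $\Lambda$, and it contains $pw(x)$ for almost every $x\in U$. If almost every point of $\mathcal A(\mathcal V)$ lies in $\mathcal B(\nu)$, then $\mathcal O\cap\mathcal V\subset\{\nu\}$.
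\end{lem}

\begin{proof}
The complement of $\mathcal O$ is the union of the open sets $\mathcal W$ with $\Leb\mathcal A(\mathcal W)=0$, and countably many of them suffice to cover it. One such $\mathcal W$ is the complement of the set of invariant measures on $\Lambda$. Under the last hypothesis, $\mathcal V\setminus\{\nu\}$ is another.
\end{proof}

\section{Hyperbolic times}\label{sec:times}

Fix a continuous function $\phi:M\to\mathbb R$ and $\delta>0$. As in \cite{ABV}, an integer $t\ge0$ is a \emph{hyperbolic time} of $x$ if
$$\sum_{s\le j<t}\phi(f^jx)\ge2\delta(t-s)\qquad\text{for all }0\le s\le t.$$
We count these times with Riesz's rising sun argument. Variants of the Pliss lemma giving density close to one are also used in \cite{AV,Bu,CM}.

\begin{lem}\label{lem:riesz}
At most $\frac n\delta\int(3\delta-\phi)^+\,d\mu_x^n$ integers of $[0,n)$ are not hyperbolic times of $x$.
\end{lem}

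\begin{proof}
If $t$ is not hyperbolic, there is $s<t$ with $\delta(t-s)<\sum_{s\le j<t}(3\delta-\phi)^+(f^jx)$. Choose such an $s$ for the largest non-hyperbolic $t<n$. Repeat with the largest non-hyperbolic time not exceeding $s$, and so on. The intervals $(s,t]$ obtained cover the non-hyperbolic times, and the intervals $[s,t)$ are disjoint. Summing the inequalities gives the bound.
\end{proof}

\section{Observable measures for dominated splittings}\label{sec:dom}

Let $T_\Lambda M=G\oplus_\succ F$ be any dominated splitting with $d=\dim G\ge1$. Write $\lambda_G$ for the smallest Lyapunov exponent along $G$, and $\lambda_F$ for the largest one along $F$ (equal to $-\infty$ if $F=0$).

\begin{prop}\label{prop:srb}
Let $\mu\in\mathcal O$ satisfy $\lambda_G>0$ almost everywhere. Then the normalized restriction of $\mu$ to any invariant Borel subset of $\{\lambda_F\le0\}$ of positive measure is an SRB measure.
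\end{prop}

\begin{prop}\label{prop:basin}
Let $\mu$ be an invariant probability on $\Lambda$ with $\lambda_G>0$ almost everywhere. Suppose that $\mu$ has an ergodic SRB component $\nu$ with $\lambda_F<0$ $\nu$-almost everywhere. Then there is an open set $\mathcal V\ni\mu$ such that Lebesgue almost every point of $\mathcal A(\mathcal V)$ lies in $\mathcal B(\nu)$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:finite}]
For $0\le i\le k$, let $G_i=E^u\oplus E_1\oplus\dots\oplus E_i$ and $F_i=E_{i+1}\oplus\dots\oplus E_k\oplus E^s$. We have $\lambda_{G_0}>0>\lambda_{F_k}$. For $i<k$, both $\lambda_{F_i}$ and $\lambda_{G_{i+1}}$ equal the exponent along the line bundle $E_{i+1}$.

Given $\mu\in\mathcal O$, take the largest $i$ such that $\lambda_{G_i}>0$ $\mu$-almost everywhere. Then $\mu(\lambda_{F_i}\le0)>0$, so one of two cases occurs.
\begin{enumerate}
\item[(N)] $\mu(\lambda_{F_i}=0)>0$. By Proposition \ref{prop:srb}, $\mu$ has an SRB component with zero exponent along $E_{i+1}$.
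\item[(H)] $\mu(\lambda_{F_i}<0)>0$. By Proposition \ref{prop:srb}, the normalized restriction of $\mu$ to $\{\lambda_{F_i}<0\}$ is a hyperbolic SRB measure. It therefore has an ergodic SRB component $\nu$. Proposition \ref{prop:basin} and Lemma \ref{lem:obs} give an open set $\mathcal V\ni\mu$ with $\mathcal O\cap\mathcal V\subset\{\nu\}$. So $\mu=\nu$ is an ergodic hyperbolic SRB measure, and it is isolated in $\mathcal O$.
\end{enumerate}
For almost every $x\in U$, the set $pw(x)$ is a connected subset of $\mathcal O$. If it contains a measure of type (H), it is reduced to that measure. Otherwise all its elements are of type (N). This proves Theorem \ref{thm:main}.

Under the hypothesis of Theorem \ref{thm:finite}, every SRB measure on $\Lambda$ is hyperbolic, so (N) never occurs. The compact set $\mathcal O$ is then discrete, hence finite. It contains every ergodic SRB measure on $\Lambda$, since the basin of such a measure meets $U$ in positive volume. These basins cover almost all of $U$ by Theorem \ref{thm:main}.
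\end{proof}

\begin{rem}\label{rem:CM}
Case (H) works for any dominated splitting. Thus, for almost every $x\in U$, if some $\mu\in pw(x)$ satisfies $\mu(\lambda_G>0)=1$ and $\mu(\lambda_F<0)>0$, then $\mu$ is an ergodic hyperbolic SRB measure and $x\in\mathcal B(\mu)$. This recovers \cite[Theorem B]{CM}.
\end{rem}

From now on, $|\cdot|$ denotes $d$-dimensional Hausdorff measure, normalized to agree with the volume on $d$-dimensional submanifolds. A \emph{disc} is a $\mathcal C^1$ embedded closed $d$-ball. The open $\rho$-neighborhood of a set $K$ is written $K^\rho$.

\subsection{Two consequences of Pesin theory}

The sets
$$W^u(z)=\Big\{y:\ \limsup_{n\to+\infty}\tfrac1n\log\dist(f^{-n}y,f^{-n}z)<0\Big\}$$
form a partition of $M$. Call a disc $\Gamma$ \emph{unstable} if the diameter of $f^{-n}\Gamma$ tends to zero exponentially. An unstable disc through $z$ lies in $W^u(z)$.

Let $\nu$ be an invariant probability on $\Lambda$ with exactly $d$ positive exponents almost everywhere. We use the following classical facts \cite{Pe,Ru,PS}; see also \cite[Chapters 7 and 8]{BP}. In (P2) and (P3), $\nu$ is ergodic and hyperbolic.
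\begin{enumerate}
\item[(P1)] For almost every $z$, the set $W^u(z)$ is an injectively immersed copy of $\mathbb R^d$.
\item[(P2)] For almost every $z$, an unstable disc with $z$ in its interior has a backward iterate inside a local unstable manifold. It is therefore a neighborhood of $z$ in $W^u(z)$, transverse at $z$ to the local stable manifold $W^s_{loc}(z)$.
\item[(P3)] Almost all points lie in countably many compact sets, the Pesin blocks, on each of which $W^s_{loc}$ varies continuously in the $\mathcal C^1$ topology. On a block, the stable holonomies between nearby transversals are absolutely continuous, with Jacobians uniformly bounded below. In particular, let $Q$ be a compact subset of a block, contained in the interior of a disc $\Gamma$ which is transverse to $W^s_{loc}(y)$ at each $y\in Q$. If $|Q|>0$ and $\Gamma_m\to\Gamma$ in the $\mathcal C^1$ topology, then $\liminf_m|\Gamma_m\cap\bigcup_{y\in Q}W^s_{loc}(y)|>0$.
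\end{enumerate}
Conditional measures $\nu_z$ are taken with respect to a measurable partition $\xi$ subordinate to $W^u$: for almost every $z$, the atom $\xi(z)$ is a neighborhood of $z$ in $W^u(z)$.

\begin{lem}\label{lem:null}
If $\nu$ is not SRB, there is a compact set $K\subset\Lambda$ with $\nu(K)>0$ and $|K\cap W^u(z)|=0$ for all $z\in K$.
\end{lem}

\begin{proof}
Choose $\xi$ so that $\nu_z$ has a nonzero singular part for a set of $z$ of positive measure. Consider the measurable set $S=\{z:\ \limsup_m m^d\,\nu_z(B(z,1/m))=\infty\}$. By the density theorem \cite[Theorem 6.9]{Ma}, for almost every $z$ the set $S\cap\xi(z)$ has zero volume and carries the singular part of $\nu_z$. Hence $\nu(S)>0$.

Take a compact set $K\subset S\cap\Lambda$ of positive measure such that, for every $z\in K$, (P1) holds, $\xi(z)$ is a neighborhood of $z$ in $W^u(z)$, and $|S\cap\xi(z)|=0$. The intersection of $K$ with a leaf is covered by countably many of these neighborhoods, so it has zero volume.
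\end{proof}

\begin{lem}\label{lem:fat}
If $\nu$ is an ergodic hyperbolic SRB measure, there is a compact set $K\subset\Lambda$ with $\nu(K)>0$ and the following property. Whenever discs $\Gamma_m$ converge in the $\mathcal C^1$ topology to an unstable disc $\Gamma$ whose interior meets $K$, we have $\liminf_m|\Gamma_m\cap\mathcal B(\nu)|>0$.
\end{lem}

\begin{proof}
Let $P\subset\mathcal B(\nu)\cap\Lambda$ be a compact subset of a block with $\nu(P)>0$. Almost every $z\in P$ lies in the support of $\nu_z|_P$ for the leaf topology. As $\nu_z$ is absolutely continuous, every neighborhood of $z$ in $W^u(z)$ then meets $P$ in positive volume. Let $K\subset P$ be a compact set of positive measure whose points satisfy this and (P2).

If $z\in K$ is interior to $\Gamma$, then (P3) applies to the intersection $Q$ of $P$ with a small closed neighborhood of $z$ in $\Gamma$. The local stable manifolds through $Q$ lie in $\mathcal B(\nu)$, and the lemma follows.
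\end{proof}

\subsection{Discs at hyperbolic times}

The two propositions are unaffected if we change the metric or replace $U$ by $f^NU$. Take a metric in which the domination holds in one step \cite{Go}, extend $G$ and $F$ continuously near $\Lambda$, and let
$$\mathfrak C(x)=\{v+w:\ v\in G(x),\ w\in F(x),\ \|w\|\le a\|v\|\}$$
for a small $a\in(0,1)$. After shrinking $U$, this cone field is defined on $\overline U$ and is forward invariant.

Choose finitely many small smooth boxes in $U$, each foliated by parallel discs tangent to $\mathfrak C$. Let $\mathcal D$ be the family of these discs, and let $D'$ be the concentric disc of half the size in $D\in\mathcal D$. We choose the boxes so that the discs $D'$ cover a neighborhood of $\Lambda$. The distance in $D$ from $D'$ to $\partial D$ exceeds some $r_0>0$ independent of $D$. Every orbit of $U$ enters that neighborhood, so Fubini's theorem gives, for forward invariant Borel sets $Z\subset U$,
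\begin{equation}\label{eq:fubini}
|Z\cap D'|=0\ \text{ for all }D\in\mathcal D\quad\Longrightarrow\quad\Leb Z=0.
\end{equation}
We also recall the usual curvature bound. It needs only domination, with $a$ and $U$ small; see \cite[Proposition 2.2 and Corollary 2.4]{ABV}, and \cite[Section 3]{AP} for the $\mathcal C^{1+}$ case.
\begin{enumerate}
\item[(C)] There is $\zeta>0$ such that the tangent planes of $f^tD$ and the functions $\log|\det Df|_{Tf^tD}|$ are $\zeta$-H\"older along $f^tD$, with constants independent of $t\ge0$ and $D\in\mathcal D$.
\end{enumerate}

As in \cite[Section 4]{CM}, we measure expansion by the continuous functions
$$m_n(x)=\min\{\log\|D_xf^nv\|:\ v\in\mathfrak C(x),\ \|v\|=1\},\qquad x\in\overline U.$$
They satisfy $m_{n+p}\ge m_n+m_p\circ f^n$ and $-nA\le m_n\le nA$, where $A=\max\log\|Df^{\pm1}\|$. A vector of the cone has norm comparable to that of its $G$-component. Hence $m_n/n\to\lambda_G$ almost everywhere for each invariant measure on $\Lambda$.

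Given $\ell\ge1$, let $\phi=m_\ell/\ell$, extended continuously to $M$. For each residue $q$ modulo $\ell$, cutting the orbit into blocks of length $\ell$ gives $m_n(x)\ge\sum_{0\le j<n,\ j\equiv q}m_\ell(f^jx)-2\ell A$. Averaging over $q$ and setting $b=e^{2\ell A}$, we get
\begin{equation}\label{eq:expand}
\|D_xf^nv\|\ge b^{-1}\exp\Big(\sum_{0\le j<n}\phi(f^jx)\Big)\|v\|\qquad\text{for }x\in U,\ v\in\mathfrak C(x).
\end{equation}
Hyperbolic times will refer to this $\phi$, so they depend on $\ell$ and $\delta$. A \emph{hyperbolic visit} of $x$ to a set $W$ is a hyperbolic time $t$ of $x$ with $f^tx\in W$.

\begin{lem}\label{lem:visits}
Let $\mu$ be an invariant probability on $\Lambda$ with $\lambda_G>0$ almost everywhere, and let $K$ be a compact set with $\mu(K)=3\theta>0$. One can choose $\ell$ and $\delta$ so that the following holds. For every $\rho>0$ there is an open set $\mathcal V\ni\mu$ such that, whenever $\mu_x^n\in\mathcal V$, the point $x$ has at least $\theta n$ hyperbolic visits to $K^\rho$ in $[0,n)$.
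\end{lem}

\begin{proof}
For small $\delta$ we have $\int(3\delta-\lambda_G)^+d\mu\le3\delta\,\mu(\lambda_G<3\delta)<\theta\delta$. By bounded convergence, $\int(3\delta-\phi)^+d\mu<\theta\delta$ for some $\ell$. Given $\rho$, the set
$$\mathcal V=\Big\{\eta:\ \int(3\delta-\phi)^+d\eta<\theta\delta\ \text{ and }\ \eta(K^\rho)>2\theta\Big\}$$
is open and contains $\mu$. If $\mu^n_x\in\mathcal V$, then $f^tx\in K^\rho$ for more than $2\theta n$ times $t<n$. By Lemma \ref{lem:riesz}, fewer than $\theta n$ of them are not hyperbolic.
\end{proof}

A \emph{hyperbolic pair} of $D\in\mathcal D$ is a pair $(x,t)$ where $x\in D'$ and $t$ is a hyperbolic time of $x$. For $x,y\in D$, let $\dist_t(x,y)$ be the distance from $f^tx$ to $f^ty$ inside $f^tD$. For a radius $R$ fixed in the next lemma, put $r=R/(2b+1)$ and
$$V_t(x)=\{y\in D:\ \dist_t(x,y)<r\},\qquad\widehat V_t(x)=\{y\in D:\ \dist_t(x,y)<R\}.$$
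These are the hyperbolic preballs of \cite{ABV}; we include a proof of their standard properties. Let $\mathbb B_R$ be the closed ball of radius $R$ in $\mathbb R^d$.

\begin{lem}\label{lem:geom}
Given $\ell$ and $\delta$, there are $R>0$ and $C>1$ such that the following holds for all hyperbolic pairs $(x,t)$ of all $D\in\mathcal D$.
\begin{enumerate}
\item[(a)] If $\dist_t(x,y)<3R$, then $\dist_s(x,y)\le be^{-\delta(t-s)}\dist_t(x,y)$ for $0\le s\le t$.
\item[(b)] There is a $2$-bi-Lipschitz $\mathcal C^1$ embedding $\gamma:\mathbb B_R\to f^tD$ with
$$\gamma(0)=f^tx,\qquad\gamma(\mathbb B_{r/3})\subset f^tV_t(x),\qquad f^t\widehat V_t(x)\subset\gamma(\mathbb B_R).$$
Along any sequence of hyperbolic pairs with $t\to\infty$, a subsequence of these maps converges in the $\mathcal C^1$ topology to an embedding whose image is an unstable disc.
\item[(c)] We have $|\widehat V_t(x)|\le C|V_t(x)|$, and every Borel set $B\subset\widehat V_t(x)$ satisfies
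$$C^{-1}|f^tB|\le\frac{|B|}{|V_t(x)|}\le C|f^tB|.$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $R$ so small that $4bR<r_0$ and that $\phi$ varies by at most $\delta$ between points at distance at most $4bR$. Let $\sigma:[0,1]\to D$ be a $\mathcal C^1$ path starting at $x$, and let $l_s(u)$ be the length of $f^s\sigma|_{[0,u]}$. Assume $l_t(1)\le3R$. If $l_s(u)\le4bR$ for all $s\le t$, then each $y\in\sigma[0,u]$ satisfies $\sum_{s\le j<t}\phi(f^jy)\ge\delta(t-s)$. By \eqref{eq:expand},
$$l_s(u)\le be^{-\delta(t-s)}l_t(u)\le3bR\qquad\text{for all }s\le t.$$
By continuity in $u$, this holds up to $u=1$, which proves (a). The case $s=0$ also shows that $\sigma$ does not reach $\partial D$.

(b) We have just seen that the ball of radius $3R$ about $f^tx$ in $f^tD$ avoids the boundary. By (C), if $R$ is small, its tangent planes are nearly parallel in the exponential chart at $f^tx$. So it contains a graph of small slope over the ball of radius $R$ in the tangent plane at $f^tx$. Let $\gamma$ parametrize this graph. It is $2$-bi-Lipschitz, satisfies the stated inclusions, and is uniformly bounded in $\mathcal C^{1+\zeta}$. Ascoli's theorem provides a convergent subsequence, whose limit is again bi-Lipschitz. By (a), the diameter of $f^{-n}\gamma(\mathbb B_R)$ is at most $4bRe^{-\delta n}$ for $n\le t$, and this bound passes to the limit.

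(c) By (a) and (C), the oscillation of $\log|\det Df^t|_{TD}|$ on $\widehat V_t(x)$ is bounded by a constant times $\sum_{j\ge1}(bRe^{-\delta j})^\zeta$. So $|B|/|V_t(x)|$ is uniformly comparable to $|f^tB|/|f^tV_t(x)|$. By (b), the volumes of $f^tV_t(x)$ and $f^t\widehat V_t(x)$ lie between two positive constants.
\end{proof}

\subsection{Vitali covering at hyperbolic times}

\begin{lem}\label{lem:vitali}
Any set $\mathcal F$ of hyperbolic pairs of a disc $D\in\mathcal D$ contains an at most countable family $(x_j,t_j)$ such that the sets $V_j=V_{t_j}(x_j)$ are disjoint and the sets $\widehat V_j=\widehat V_{t_j}(x_j)$ cover $\bigcup_{(x,t)\in\mathcal F}V_t(x)$.
\end{lem}

\begin{proof}
For $t=0,1,2,\dots$ in turn, add a maximal set of pairs of $\mathcal F$ with time $t$ that keeps the selected sets $V_j$ disjoint. These sets are open and nonempty, so there are at most countably many. If $(x,t)\in\mathcal F$, then $V_t(x)$ meets some $V_j$ with $t_j\le t$. By Lemma \ref{lem:geom}(a), the diameter of $V_t(x)$ for $\dist_{t_j}$ is at most $2br$. Since $2br+r=R$, we get $V_t(x)\subset\widehat V_j$.
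\end{proof}

\section{Proof of Proposition \ref{prop:srb}}

We rule out a measure by an exponential volume bound and the Borel--Cantelli lemma. This scheme is used in \cite{CCE,CYZ} to prove entropy inequalities. When $G$ is uniformly expanded, the absolute continuity of empirical measures along it is classical \cite[Section 11.2]{BDV}. The count in Steps 2 and 3 resembles the dimension estimate for mean porous sets \cite{KR}.

The restriction in the statement has exactly $d$ positive exponents almost everywhere. Suppose that it is not SRB. Lemma \ref{lem:null} gives a compact set $K$ with $\mu(K)=3\theta>0$ and $|K\cap W^u(z)|=0$ for all $z\in K$. Take $\ell,\delta$ from Lemma \ref{lem:visits}, and then $R,C$ from Lemma \ref{lem:geom}. Fix $\kappa\in(0,1)$ with $2\kappa^\theta<1$. All these constants are chosen before $\rho$.

\medskip
\noindent\emph{Step 1: one visit.} There are $\rho>0$ and an integer $L\ge1$ such that every hyperbolic pair $(x,t)$ with $t\ge L$ and $f^tx\in K^\rho$ satisfies
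\begin{equation}\label{eq:small}
|\widehat V_t(x)\cap f^{-t}K^{2\rho}|\le\kappa\,|V_t(x)|.
\end{equation}
Otherwise, pick for each $m$ a pair violating this with $\rho=1/m$ and $L=m$. By Lemma \ref{lem:geom}(b) and (c), the associated embeddings satisfy $|\gamma_m(\mathbb B_R)\cap K^{2/m}|>\kappa/C$. We may assume that they converge to an embedding $\gamma$ onto an unstable disc, with $\gamma(0)\in K$. This disc lies in $W^u(\gamma(0))$, so $\gamma^{-1}K$ is a null subset of $\mathbb B_R$. A point lying in infinitely many of the sets $\gamma_m^{-1}K^{2/m}$ lies in $\gamma^{-1}K$. By Fatou's lemma, the volumes of these sets tend to zero. This is a contradiction, as the maps $\gamma_m$ are $2$-Lipschitz.

Increase $L$ so that $be^{-\delta L}r\le\min(r,\rho)$. If $t$ and $t'\ge t+L$ are hyperbolic visits of $x\in D'$ to $K^\rho$, then Lemma \ref{lem:geom}(a) gives
\begin{equation}\label{eq:nested}
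V_{t'}(x)\subset V_t(x)\cap f^{-t}K^{2\rho}.
\end{equation}

\medskip
\noindent\emph{Step 2: prescribed visits.} Fix $D\in\mathcal D$. Let $T=\{t_1<\dots<t_p\}$ be a set of nonnegative integers with gaps at least $L$. Let $X_T$ be the set of $x\in D'$ for which every $t\in T$ is a hyperbolic visit to $K^\rho$. We claim that
\begin{equation}\label{eq:pattern}
|X_T|\le\kappa^{p-2}|D|.
\end{equation}
This is clear if $p\le2$. In general, consider the open sets $N_i=\bigcup_{x\in X_T}V_{t_i}(x)$. For $2\le i<p$, apply Lemma \ref{lem:vitali} to the pairs $(x,t_i)$ with $x\in X_T$. Since $t_i\ge L$, \eqref{eq:nested} and \eqref{eq:small} yield
$$|N_{i+1}|\le|N_i\cap f^{-t_i}K^{2\rho}|\le\sum_j|\widehat V_j\cap f^{-t_i}K^{2\rho}|\le\kappa\sum_j|V_j|\le\kappa|N_i|.$$
The claim follows, because $X_T\subset N_p$ and $N_2\subset D$.

\medskip
\noindent\emph{Step 3: counting.} Let $\mathcal V\ni\mu$ be given by Lemma \ref{lem:visits} for this $\rho$. If $x\in D'$ and $\mu_x^n\in\mathcal V$, then at least $\theta n/L$ hyperbolic visits of $x$ to $K^\rho$ lie in $[0,n)$ and in a single residue class modulo $L$. At most $L\,2^{n/L+1}$ subsets of $[0,n)$ lie in a single class. By \eqref{eq:pattern},
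$$|\{x\in D':\ \mu_x^n\in\mathcal V\}|\le L\,2^{n/L+1}\kappa^{\theta n/L-2}|D|=\frac{2L|D|}{\kappa^2}\,(2\kappa^\theta)^{n/L}.$$
This is summable in $n$, so $|\mathcal A(\mathcal V)\cap D'|=0$ by the Borel--Cantelli lemma. As $\mathcal V$ does not depend on $D$, \eqref{eq:fubini} gives $\Leb\mathcal A(\mathcal V)=0$. This contradicts $\mu\in\mathcal O$.\qed

\section{Proof of Proposition \ref{prop:basin}}

We follow the familiar argument in which stable holonomy fills a definite part of each large disc with points of the basin \cite{ABV,BY,MC}. Lemma \ref{lem:vitali} takes the place of the density theorem of \cite{BY}.

The measure $\nu$ is hyperbolic with $d$ positive exponents. Let $K$ be given by Lemma \ref{lem:fat}; then $\mu(K)>0$. Take $\ell,\delta$ from Lemma \ref{lem:visits}, and $R,C$ from Lemma \ref{lem:geom}. There are $\rho,\epsilon>0$ and $L$ such that every hyperbolic pair $(x,t)$ with $t\ge L$ and $f^tx\in K^\rho$ satisfies
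\begin{equation}\label{eq:large}
|V_t(x)\cap\mathcal B(\nu)|\ge\epsilon\,|V_t(x)|.
\end{equation}
Otherwise, pick for each $m$ a pair violating this with $\rho=\epsilon=1/m$ and $L=m$, and let $\Gamma_m=\gamma_m(\mathbb B_{r/3})$. Since $\mathcal B(\nu)$ is invariant, Lemma \ref{lem:geom}(c) gives $|\Gamma_m\cap\mathcal B(\nu)|\le C/m$. By Lemma \ref{lem:geom}(b), a subsequence of $(\Gamma_m)$ converges to an unstable disc centered at a point of $K$. This contradicts Lemma \ref{lem:fat}.

Let $\mathcal V\ni\mu$ be given by Lemma \ref{lem:visits} for this $\rho$, and put $Z=\mathcal A(\mathcal V)\setminus\mathcal B(\nu)$. Fix $D\in\mathcal D$ and an open subset $O$ of $D$ containing $Z\cap D'$. Each $x\in Z\cap D'$ has infinitely many hyperbolic visits to $K^\rho$. By Lemma \ref{lem:geom}(a), one of them satisfies $t\ge L$ and $V_t(x)\subset O$. Apply Lemma \ref{lem:vitali} to these pairs. By Lemma \ref{lem:geom}(c) and \eqref{eq:large},
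$$|Z\cap D'|\le\sum_j|\widehat V_j|\le C\sum_j|V_j|\le\frac C\epsilon\sum_j|V_j\cap\mathcal B(\nu)|\le\frac C\epsilon\,|O\setminus Z|.$$
By outer regularity, $O$ can be chosen to make the last term arbitrarily small. Hence $|Z\cap D'|=0$ for every $D\in\mathcal D$. The set $Z$ is forward invariant, so $\Leb Z=0$ by \eqref{eq:fubini}.\qed

\end{document}
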